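\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\AA{{\mathbb A}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\fb{\mathfrak{b}}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gr}{gr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

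\begin{document}

\title{$\cD$-modules Defined by One or Two Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be the $n$-th complex Weyl algebra, where $n \geq 2$.  We
prove that every nonzero left ideal of $A$ has a maximal submodule
which is principal.  Hence every holonomic module is the quotient of a
module $A/AP$ by a simple submodule, and every holonomic system in one
unknown has the same holonomic solutions as a single equation.  We
also show that a holonomic $\cD$-module on any smooth projective
variety is defined by two equations for one section of a line bundle.
On a smooth projective toric $n$-fold, every coherent $\cD$-module has
a resolution of length at most $2n$ by sums of twists of $\cD$, and
this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be the $n$-th Weyl algebra over $\CC$.  A system of linear
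partial differential equations with polynomial coefficients in one
unknown function is a left ideal $I \subseteq A$.  Musta\c{t}\v{a},
Smith, Tsai and Walther~\cite{msTW} showed that $\cD$-modules on a
smooth toric variety can also be presented by equations in a Weyl
algebra.  In both settings, one would like to know how small a
presentation can be.  For affine space, there are two classical
results.

\begin{theorem*}[Stafford, Bernstein--Lunts]
\begin{enumerate}
\item Every left ideal of $A$ is generated by two elements.
\item If $n \geq 2$, then there exists $P \in A$ such that $A/AP$ is a
simple module of dimension $2n-1$.
\end{enumerate}
\end{theorem*}
\noindent The first part is in \cite{stafford1}.  The second was
proved by an example in \cite{stafford2}.  Bernstein--Lunts~\cite{bl}
and Lunts~\cite{lunts} then showed that any operator whose symbol is a
very general form of degree at least four has this property.

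These two statements turn out to be consequences of a single property
of left ideals, which is our main result.

\begin{theorem} \label{thm:one}
Let $n \geq 2$.  Every nonzero left ideal $I \subseteq A$ contains an
element $P$ such that $I/AP$ is a simple module of dimension $2n-1$.
\end{theorem}

\noindent The case $I = A$ is part (2) above.  Part (1) follows
because $P$ and \emph{any} element of $I \setminus AP$ generate $I$.

For $n \geq 2$, a single equation never defines a nonzero holonomic
module.  Theorem~\ref{thm:one} says that it misses by only one
composition factor, and that holonomic functions do not see this
factor.

\begin{corollary} \label{cor:one}
Let $n \geq 2$.
\begin{enumerate}
\item Every finitely generated $A$-module of dimension at most $2n-2$,
and in particular every holonomic module, is the quotient of some
$A/AP$ by its socle.  This socle is simple.
\item For every nonzero left ideal $I$, there exists $P \in I$ with
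the following property.  If $u$ is an element of an $A$-module and
$\dim Au \leq 2n-2$, then $Pu = 0$ implies $Iu = 0$.
\item Every nonzero finitely generated torsion-free $A$-module has a
maximal submodule which is free.
\end{enumerate}
\end{corollary}

Our second result concerns an arbitrary smooth projective variety $X$.
Here $\cD$ may have no nonconstant global sections, and the role of
free modules is played by the twists $\cD \otimes N$, where $N$ is a
line bundle.  A coherent $\cD$-module is called torsion if its
characteristic variety is not all of $T^{*}X$.  Holonomic modules are
torsion.

\begin{theorem} \label{thm:two}
Let $\cL$ be an ample line bundle on a smooth projective variety, and
let $\cF$ be a coherent torsion $\cD$-module.  For every $m \gg 0$,
there are integers $m_{1}$, $m_{2}$ and an exact sequence
\[
(\cD \otimes \cL^{-m_{1}}) \oplus (\cD \otimes \cL^{-m_{2}})
\longrightarrow \cD \otimes \cL^{-m} \longrightarrow \cF
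\longrightarrow 0 \, .
\]
\end{theorem}

\noindent The corresponding statement fails on some smooth complete
toric threefolds.

Call a finite direct sum of modules $\cD \otimes N$ twisted free.
Remark~4.10 in \cite{msTW} asks how twisted free resolutions on a
toric variety are related to resolutions computed over the Weyl
algebra.  Our last result is a syzygy theorem for the former.

\begin{theorem} \label{thm:syzygy}
Every coherent $\cD$-module on a smooth projective toric variety of
dimension $n$ has a twisted free resolution of length at most $2n$.
On $\PP^{n}$ with $n \geq 2$, the $\cD$-module $\cO$ has no shorter
one.
\end{theorem}

\noindent By contrast, every graded module representing $\cO$ on
$\PP^{n}$ has infinite projective dimension in the category used in
\cite{msTW}.  The resolutions obtained there from Gr\"{o}bner bases
therefore need not terminate.

Several earlier results are close to these.  Stafford conjectured that
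finitely generated torsion $A$-modules are cyclic; see the
survey~\cite{bellamy}.  This was recently proved by Albert, Moser and
Philipp~\cite{amp}, and it also follows from Theorem~\ref{thm:two} by
restriction from $\PP^{n}$.  Coutinho and Holland~\cite{ch} extended
Stafford's methods to smooth affine varieties, where they obtained
three generators for ideals.  Coutinho~\cite{coutinho} constructed
simple non-holonomic modules on projective varieties.  For
$\cO$-modules on toric varieties, the syzygy bound $n$ was proposed by
Berkesch, Erman and Smith~\cite{bes} and proved by Hanlon, Hicks and
Lazarev~\cite{hhl}; see also \cite{be,fh}.  We use the resolution of
the diagonal from \cite{hhl} for Theorem~\ref{thm:syzygy}, and the
theorem of Bernstein and Lunts on very general hypersurfaces for
Theorem~\ref{thm:one}.

The method of \cite{bl} does not apply directly to a proper ideal $I$.
The symbols of the elements of $I$ all vanish on the characteristic
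variety of $A/I$, so involutivity cannot exclude quotients of $I/AP$
supported there.  We instead take a very degenerate operator $P =
a^{d}f - \lambda g$, where $f$ and $g$ generate $I$ and $d$ is large.
The construction involves transcendental choices.  We do not know
whether a very general element of $I$ of large degree works, or
whether Theorem~\ref{thm:one} has an analogue on projective varieties.

The paper is organized as follows.  Section~\ref{sec:background} fixes
notation and states the results we quote.  In Section~\ref{sec:two},
we prove Theorem~\ref{thm:two} by differentiating a generic section
with respect to its coefficients.  Section~\ref{sec:one} proves
Theorem~\ref{thm:one} in two steps.  A degeneration to a polynomial
ring shows that every proper quotient of $I/AP$ has dimension at most
$2n-2$, and a uniqueness argument along a Hamiltonian flow shows that
such a quotient is zero.  Section~\ref{sec:resolutions} treats
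resolutions on toric varieties.

\section{Background} \label{sec:background}

The ground field is $\CC$.  Varieties are irreducible of positive
dimension, and modules are left modules.

\subsection*{Weyl algebra}
The Bernstein filtration $B_{j}$ of $A$ is the filtration by total
degree in $x_{1}, \dotsc, x_{n}, \partial_{1}, \dotsc, \partial_{n}$.
Its associated graded ring is a polynomial ring $R = \CC[y_{1},
\dotsc, y_{2n}]$, and $\sigma(q) \in R$ denotes the symbol of $q \in
A$.  We have $[B_{i}, B_{j}] \subseteq B_{i+j-2}$, and the commutator
induces the Poisson bracket of the standard symplectic form $\omega$
on $\CC^{2n}$.

For a finitely generated $A$-module $M$, the cone $\Ch(M) \subseteq
\CC^{2n}$ is the support of $\gr M$ for a good filtration, and $\dim
M$ is its dimension.  Thus $\dim_{\CC} M_{j}$ grows like $j^{\dim M}$,
and $M$ is torsion if and only if $\dim M < 2n$.  A subvariety is
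involutive if its ideal is closed under the bracket.  We use three
known facts.
\begin{enumerate}
\item[(A)] Every irreducible component of $\Ch(M)$ is involutive, and
so has dimension at least $n$; see \cite{gabber} and \cite{bl}.
\item[(B)] If all nonzero submodules of $M$ have the same dimension,
for instance if $M$ is simple, then $M$ has a good filtration such
that $\gr M$ has no embedded primes; see A:IV.4.11 in \cite{bjork}.
\item[(C)] If $n \geq 2$ and $\alpha \in R$ is a very general form of
degree at least four, then $\Var(\alpha)$ contains no involutive cone
of smaller dimension; see \cite{bl} and \cite{lunts}.
\end{enumerate}
Here very general means outside a countable union of proper closed
subsets.

\subsection*{$\cD$-modules}
Let $X$ be a smooth variety of dimension $n$ with tangent bundle $T$,
and let $\cD_{j}$ be the order filtration of $\cD$.  Unadorned tensor
products of sheaves are over $\cO$.  The rank of a coherent
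$\cD$-module $\cF$ is the generic rank of $\gr \cF$ on $T^{*}X$.  It
is additive in exact sequences and vanishes exactly for torsion
modules.

A twisted section of $\cF$ is an element $s \in H^{0}(X, N \otimes
\cF)$ for some line bundle $N$.  It amounts to a morphism $\cD \otimes
N^{-1} \to \cF$, whose image we denote by $\langle s \rangle$.  A
global section $P$ of $N' \otimes \cD \otimes N^{-1}$ sends $s$ to a
section $Ps$ of $N' \otimes \langle s \rangle$.

\subsection*{Toric varieties}
Let $X$ be a smooth projective toric variety with Cox ring $S$ and
irrelevant ideal $\fb$.  We write $A_{X}$ for the Weyl algebra of $S$,
graded by $\Pic(X)$.  Each $u \in \Pic(X)^{\vee}$ gives an Euler
operator $\theta_{u} \in A_{X}$.  Let $\cA$ be the category of graded
$A_{X}$-modules on whose component of degree $b$ each $\theta_{u}$
acts as $\langle u, b \rangle$.  The modules
\[
D(b) = \frac{A_{X}(b)}{A_{X} \cdot (\theta_{u} + \langle u, b \rangle
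: u \in \Pic(X)^{\vee})}
\]
are projective generators of $\cA$.  By \cite{msTW}, the exact functor
$M \mapsto \widetilde{M}$ identifies the category of $\cD$-modules
with the quotient of $\cA$ by the $\fb$-torsion modules, and it sends
$D(b)$ to $\cD \otimes \cO(b)$.

\section{Two Equations} \label{sec:two}

In this section, $X$ is a smooth projective variety of dimension $n$.
We show that a general twisted section of high degree generates a
torsion module.  Choose a very ample line bundle $L_{0}$ such that $T
\otimes L_{0}$ is globally generated, and set $L = L_{0}^{n+3}$.  Let
\[
\rho \colon Y = \Proj \Sym (T \oplus \cO) \longrightarrow X
\]
be the projective completion of $T^{*}X$, and set $H = \cO_{Y}(1)
\otimes \rho^{*}L$.

\begin{lemma} \label{lem:operators}
There is an integer $\delta \geq 1$ such that, for every line bundle
$N$ and every $e \geq 1$, the sheaf $N \otimes L^{e} \otimes \cD_{e}
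\otimes N^{-1}$ has the following properties.
\begin{enumerate}
\item It is globally generated as a left $\cO$-module.  The dimension
of its space of sections is a polynomial of degree $2n$ in $e$ which
does not depend on $N$.
\item The principal symbol of a nonzero global section vanishes to
order at most $\delta e$ at each closed point of $X$.  This remains
true over any algebraically closed extension of $\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $H_{0} = \cO_{Y}(1) \otimes \rho^{*}L_{0}$ is globally
generated and embeds the fibres of $\rho$.  Hence $H_{0}^{i} \otimes
\rho^{*}L_{0}^{j}$ is very ample for $i, j \geq 1$, and in particular
so is $H$.  Since $K_{Y} = \cO_{Y}(-n-1)$, the bundle
\[
H^{e} \otimes K_{Y}^{-1} = H_{0}^{e+n+1} \otimes
\rho^{*}L_{0}^{e(n+2)-(n+1)}
\]
is ample.  By Kodaira vanishing, $\rho_{*}H^{e} = \bigoplus_{j \leq e}
L^{e} \otimes \Sym^{j}T$ has no higher cohomology.  Its summands are
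globally generated, and they are the graded pieces of the order
filtration on the sheaf in question.  This proves (1).

A principal symbol as in (2) is a nonzero section of $H^{e}$.  If it
vanishes to order $\nu$ at $x$, then its divisor has multiplicity at
least $\nu$ at the points of $Y$ over $x$.  This multiplicity is
bounded by the degree $e(H^{2n})$ of the divisor, so we take $\delta =
(H^{2n})$.
\end{proof}

Let $\cF$ be a coherent $\cD$-module, let $\cE \subseteq \cF$ be a
coherent $\cO$-submodule which generates it, and set $\cF_{j} =
\cD_{j}\cE$.  Fix a line bundle $N$ and write $N_{j} = N \otimes
L^{j}$.  We call a sequence of subspaces $W_{j} \subseteq H^{0}(X,
N_{j} \otimes \cF_{j})$, $j \geq 0$, admissible if each $W_{j}$
generates $N_{j} \otimes \cF_{j}$ over $\cO$ and $H^{0}(X,L) \cdot
W_{j} \subseteq W_{j+1}$.  If $N \otimes \cE$ is globally generated,
then the full spaces of sections are admissible, by
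Lemma~\ref{lem:operators}(1).  The image of an admissible sequence in
a quotient of $\cF$ is admissible.

\begin{proposition} \label{prop:generic}
If $\cF$ is torsion and $(W_{j})$ is admissible, then $\cF = \langle s
\rangle$ for all $m \gg 0$ and general $s \in W_{m}$.
\end{proposition}

The proof combines two familiar devices.  We differentiate a generic
linear combination, as in the classical proof of the primitive element
theorem.  We then play a dimension count against iterated commutators,
as in Joseph's proof of Bernstein's inequality and its extension by
Bavula~\cite{bavula}.

\begin{proof}
Adjoining a variable of degree one to $\gr \cF$ gives a graded module
over $\Sym(T \oplus \cO)$.  The associated sheaf $\cG$ on $Y$ has
support of dimension at most $2n-1$, and $\rho_{*}\cG(j) =
\bigoplus_{i \leq j} \gr_{i}\cF$ for $j \gg 0$.  Therefore
\begin{equation} \label{eqn:growth}
h^{0}(X, N_{j} \otimes \cF_{j}) \leq h^{0}(Y, \cG \otimes \rho^{*}N
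\otimes H^{j}) = O(j^{2n-1}) \, .
\end{equation}

Let $t_{1}, \dotsc, t_{r}$ be a basis of $W_{m}$, let $K = \CC(u_{1},
\dotsc, u_{r})$, and consider the generic section $s = \sum
u_{i}t_{i}$ on $X_{K}$.  Set $e = \lfloor m/(\delta+1) \rfloor$.  The
map $P \mapsto Ps$ goes from
\[
H^{0}(X, N_{m+e} \otimes \cD_{e} \otimes N_{m}^{-1}) \otimes_{\CC} K
\quad \text{to} \quad H^{0}(X, N_{m+e} \otimes \cF_{m+e})
\otimes_{\CC} K \, .
\]
The dimension of the source grows like $m^{2n}$.  By
\eqref{eqn:growth}, for $m \gg 0$ there is a nonzero $P$ with $Ps =
0$.  Differentiating with respect to $u_{i}$ gives
\[
P t_{i} = - \frac{\partial P}{\partial u_{i}} \, s \, .
\]
Extend scalars to an algebraic closure of $K$, set $\cQ = \cF /
\langle s \rangle$, and let $\cQ_{j}$ be the image of $\cF_{j}$.  We
have shown that $P$ annihilates the image of all of $W_{m}$ in $N_{m}
\otimes \cQ$.

We claim that $\cQ$ vanishes at every closed point $x$.  Trivialize
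$N$ near $x$, trivialize $L$ by a global section $z_{0}$, and choose
local coordinates $x_{i} = z_{i}/z_{0}$ with $z_{i}$ global sections
of $L$.  Write $P = \sum c_{\beta}\partial^{\beta}$, and let $e' \leq
e$ be its order.  For $t \in W_{m-e}$ and $|\beta| \leq e$,
admissibility gives $P(x^{\beta}t) = 0$ in $\cQ$.  When $|\beta| =
e'$, the function $\pm \beta! \, c_{\beta}$ is an iterated commutator
of $P$ with $e'$ of the coordinates.  Hence $c_{\beta}$ annihilates
every such $t$, and so it annihilates $\cQ_{m-e}$ near $x$.

By Lemma~\ref{lem:operators}(2), one of these coefficients vanishes at
$x$ to order at most $\delta e \leq m-e$.  If a function $c$
annihilates $\cQ_{j}$, then its derivative $[\partial_{i}, c]$
annihilates $\cQ_{j-1}$.  After at most $m-e$ differentiations we find
a unit at $x$ which annihilates $\cQ_{0}$.  This proves the claim.

Thus $\cE$ is contained in the image of $\cD_{j} \otimes N_{m}^{-1}$
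under $s$ for some $j$.  This inclusion of coherent sheaves holds at
the generic point of the affine space $W_{m}$, so it holds on a dense
open subset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may take $L = \cL^{c}$ for some $c$.  Applying
Proposition~\ref{prop:generic} with $N = \cL^{i}$, for $c$ consecutive
large values of $i$, gives an epimorphism $\cD \otimes \cL^{-m} \to
\cF$ for every $m \gg 0$.  Its kernel $\cK$ has rank one.  Choose any
nonzero section $s_{1}$ of some $\cL^{m_{1}} \otimes \cK$.  Since the
stalks of $\cD$ are domains, $\langle s_{1} \rangle$ has rank one and
$\cK / \langle s_{1} \rangle$ is torsion.  Now apply
Proposition~\ref{prop:generic} to the image in $\cK / \langle s_{1}
\rangle$ of an admissible sequence for $\cK$.  We obtain a section
$s_{2}$ of some $\cL^{m_{2}} \otimes \cK$ with $\cK = \langle s_{1}
\rangle + \langle s_{2} \rangle$.
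\end{proof}

We will need the following known consequence in the next section.

\begin{corollary}[Albert--Moser--Philipp] \label{cor:cyclic}
Every finitely generated torsion $A$-module is cyclic.
\end{corollary}

\begin{proof}
Extend the module to a coherent $\cD$-module on $\PP^{n}$, apply
Theorem~\ref{thm:two}, and restrict to $\AA^{n}$.
\end{proof}

On a toric variety, both equations can be written in homogeneous
coordinates.

\begin{corollary}
Every coherent torsion $\cD$-module on a smooth projective toric
variety is the sheaf associated to $D(b)/(A_{X}P_{1} + A_{X}P_{2})$
for some $b \in \Pic(X)$ and some homogeneous $P_{1}, P_{2} \in D(b)$.
\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{thm:two}, write $\cK = \widetilde{J}$ for
a graded submodule $J \subseteq D(b)$, and take $s_{1}$ in the image
of $J$.  It suffices to find an admissible sequence in the image of
$J$.  Let $E$ be the $S$-submodule spanned by finitely many
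homogeneous generators of $J$, and set $\cE = \widetilde{E}$.  For $N$
sufficiently ample, the image $W_{0}$ of the degree $N$ part of $E$
generates $N \otimes \cE$.

We may assume that $L \otimes \cO(Z)$ is globally generated for each
invariant prime divisor $Z$.  The Euler sequence then shows that the
elements of $A_{X}$ of degree $L$ and order at most one generate
$N_{j+1} \otimes \cD_{1} \otimes N_{j}^{-1}$.  Let $W_{j+1}$ be the
span of their products with $W_{j}$.
\end{proof}

\begin{example}
Projectivity is needed.  Oda's non-projective smooth complete toric
threefold~\cite{oda} has rays $e_{1}, e_{2}, e_{3}$, $v_{0} =
-e_{1}-e_{2}-e_{3}$ and $v_{i} = v_{0} + e_{i}$.  With indices modulo
three, the wall spanned by $e_{i}$ and $v_{i+1}$ carries the relation
$e_{i+1} + v_{i} = e_{i} + v_{i+1}$.  The three corresponding curves
$C_{i}$ have normal bundle $\cO(-1)^{2}$, and their sum is numerically
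trivial.  Let $\cF^{(i)}$ be the holonomic module
$\mathcal{H}^{2}_{C_{i}}(\cO)$.  The sheaf $N \otimes \cF^{(i)}$ is
filtered by line bundles on $C_{i}$ of degree at most $N \cdot C_{i} -
2$.  No $N$ satisfies $N \cdot C_{i} \geq 2$ for all $i$, so
$\bigoplus_{i} \cF^{(i)}$ is not generated by one twisted section.
\end{example}

\section{One Equation} \label{sec:one}

We now prove Theorem~\ref{thm:one}.  Throughout this section, $n \geq
2$.  For $q \in R$, let $\xi_{q}$ be the derivation $\{ \, \cdot \, ,
q \}$.  Given nonzero forms $\alpha$ and $\pi$, we say that $\alpha$
has contact at most $d$ with $\pi$ if the forms
\[
\alpha, \quad \pi, \quad \xi_{\alpha}(\pi), \quad \dotsc, \quad
\xi_{\alpha}^{d}(\pi)
\]
have no common zero in $\CC^{2n} \setminus \{0\}$.  This means that
$\pi$ vanishes to order at most $d$ along the trajectory of
$\xi_{\alpha}$ through any nonzero point of $\Var(\alpha)$.  We rely
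on two propositions, whose proofs come at the end of the section.

\begin{proposition} \label{prop:injective}
Let $a, p, p' \in A$, where $p \neq 0$ and $a$ has degree $\kappa \geq
3$.  Let $d$ be a positive integer such that $d > \deg p'$ and
$\sigma(a)$ has contact at most $d$ with $\sigma(p)$.  If $M$ is a
simple $A$-module and no component of $\Ch(M)$ lies in
$\Var(\sigma(a))$, then $pa^{d} - p'$ acts injectively on $M$.
\end{proposition}

\begin{proposition} \label{prop:contact}
Let $\pi \in R$ be a nonzero form.  A general form $\alpha$ of degree
$2n$ has contact at most $d$ with $\pi$ for all $d \gg 0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We begin by constructing $P$.  Write $\gr I = \gamma \cdot
\mathfrak{a}$, where the form $\gamma$ is the greatest common divisor
of the elements of $\gr I$.  In large degree, $\mathfrak{a}$ defines a
linear system on $\PP^{2n-1}$ which has no fixed component and maps
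$\PP^{2n-1}$ birationally onto its image.  By Bertini's theorem, its
general member is irreducible and reduced.  We may therefore choose $f
\in I$ with $\sigma(f) = \gamma f_{1}$ and $f_{1}$ irreducible.  We
take $\deg f$ large enough that $Af \neq I$.

The module $I/Af$ is torsion, so Corollary~\ref{cor:cyclic} gives $I =
Af + Ag$.  Choose $g$ of least degree in its class modulo $Af$.  Then
$\sigma(f)$ does not divide $\sigma(g)$, so $\sigma(g) = \gamma g_{1}$
where $f_{1}$ does not divide $g_{1}$.  Since $A$ is an Ore domain,
there are $p, p' \in A$ with $p \neq 0$ and $pg = p'f$.

Let $\alpha$ be a very general form of degree $2n$.  It satisfies (C)
and the conclusion of Proposition~\ref{prop:contact} for $\pi =
\sigma(p)$, and it is coprime to $f_{1}g_{1}$.  Choose $a \in A$ with
$\sigma(a) = \alpha$.  Fix a positive integer $d > \deg p'$ so large
that $\alpha$ has contact at most $d$ with $\sigma(p)$ and
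\[
\nu = \deg (a^{d}f) - \deg g > 0 \, .
\]
Let $k \subset \CC$ be a countable field containing the coefficients
of $a$, $f$, $g$ and $\gamma$, and let $\mu \in \CC$ be transcendental
over $k$.  We set
\[
P = a^{d}f - \mu^{\nu} g \, .
\]
Then $\gr(I/AP) = \gr I / (\alpha^{d}\sigma(f))$ has dimension $2n-1$.
It remains to prove that $I/AP$ is simple.  Suppose otherwise, and
choose a maximal submodule $J \subset I$ which strictly contains $AP$.

The first step is to show that $\dim I/J \leq 2n-2$.  We do this by
letting $\mu$ tend to infinity.  Choose a valuation ring $V$ of $\CC$
which contains $k$ and whose maximal ideal $\mathfrak{m}$ contains
$\mu^{-1}$.  Let $k'$ be its residue field.  Write $y^{\beta}$ also
for the normally ordered monomial in $A$ with symbol $y^{\beta}$, and
consider the lattices
\[
\Lambda_{j} = \bigoplus_{|\beta| \leq j} V \cdot \mu^{j-|\beta|}
y^{\beta} \subset B_{j} \, .
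\]
The product $y^{\beta}y^{\beta'}$ in $A$ is $y^{\beta+\beta'}$ plus an
integral combination of monomials of lower degree.  It follows that
$\Lambda_{i}\Lambda_{j} \subseteq \Lambda_{i+j}$, and that
$\mu^{j-|\beta|}y^{\beta} \mapsto z^{j-|\beta|}y^{\beta}$ defines an
isomorphism of graded rings
\[
\bigoplus_{j \geq 0} \Lambda_{j}/\mathfrak{m}\Lambda_{j} \; \cong \;
R' = k'[y_{1}, \dotsc, y_{2n}, z] \, .
\]
An operator of degree $j$ with coefficients in $k$ lies in
$\Lambda_{j}$, and its class is its symbol.

For a left ideal $J' \subseteq A$, the images of the $J' \cap
\Lambda_{j}$ form a homogeneous ideal $(J')^{\flat} \subseteq R'$.
The $V$-module $\Lambda_{j}/(J' \cap \Lambda_{j})$ is finitely
generated and torsion-free, hence free.  Thus
\begin{equation} \label{eqn:flat}
\dim_{k'} (J')^{\flat}_{j} = \dim_{\CC} (J' \cap B_{j}) \, .
\end{equation}
Because $I$ is defined over $k$, the ideal $I^{\flat}$ contains the
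ideal generated by the symbols of its $k$-rational elements.  By
\eqref{eqn:flat} the two are equal, so $I^{\flat} \subseteq (\gamma)$.
The class of $P$ in degree $\deg P$ is $\gamma\Phi$, where
\[
\Phi = \alpha^{d}f_{1} - z^{\nu}g_{1} \, ,
\]
and \eqref{eqn:flat} gives $(AP)^{\flat} = (\gamma\Phi)$.  As a
polynomial in $z$, the form $\Phi$ is primitive and satisfies
Eisenstein's criterion at $f_{1}$, which is absolutely irreducible.
Hence $\Phi$ is irreducible in $R'$.

Since $AP \subsetneq J \subset I$, we have $J^{\flat} = \gamma \cdot
\mathfrak{c}$ for an ideal $\mathfrak{c}$ strictly containing the
prime ideal $(\Phi)$.  The ring $R'/\mathfrak{c}$ therefore has Krull
dimension at most $2n-1$, and
\[
\dim_{\CC} \frac{I \cap B_{j}}{J \cap B_{j}} \leq \dim_{k'}
(R'/\mathfrak{c})_{j - \deg \gamma} = O(j^{2n-2}) \, .
\]
This completes the first step.

For the second step, consider the simple module $M = I/J$.  By (A) and
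the first step, the components of $\Ch(M)$ are involutive cones of
dimension at most $2n-2$.  By (C), none of them lies in
$\Var(\alpha)$.  Let $w \in M$ be the class of $f$.  The class of $g$
is $\mu^{-\nu}a^{d}w$, so $w$ generates $M$ and is nonzero.  On the
other hand,
\[
(pa^{d} - \mu^{\nu}p') f = pa^{d}f - \mu^{\nu}pg = pP \in J \, .
\]
Thus $pa^{d} - \mu^{\nu}p'$ annihilates $w$, which contradicts
Proposition~\ref{prop:injective}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
For (1), write the module as $A/I$ by Corollary~\ref{cor:cyclic}, and
take $P$ as in Theorem~\ref{thm:one}.  Every nonzero submodule of
$A/AP$ has dimension $2n-1$, because this holds for $R/(\sigma(P))$.
Such a submodule cannot embed in $A/I$, so it meets the simple module
$I/AP$ and therefore contains it.  Hence $I/AP$ is the socle.

For (2), take the same $P$.  If $Pu = 0$, then $Iu$ is a quotient of
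$I/AP$ of dimension at most $2n-2$, so it is zero.

For (3), a torsion-free module of rank $r \geq 1$ is isomorphic to
$A^{r-1} \oplus I$ for a nonzero left ideal $I$, by \cite{stafford1}.
The submodule $A^{r-1} \oplus AP$ is free and maximal.
\end{proof}

We turn to Proposition~\ref{prop:injective}.  The model for its proof
is the fact that a solution of a nonsingular ordinary differential
equation of order at most $d$ is zero if it vanishes to order $d$ at a
point.  To produce such an equation, we filter $M$ so that $a$ has
weight $\kappa - 2$ instead of $\kappa$.  This is an algebraic form of
second microlocalization along a hypersurface.

\begin{proof}[Proof of Proposition~\ref{prop:injective}]
Write $\alpha = \sigma(a)$, and give $M$ a good filtration as in (B).
Then $\alpha$ is a nonzerodivisor on $\gr M$.  Each component of
$\Ch(M)$ is a cone of dimension at least two, so it contains a nonzero
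point of $\Var(\alpha)$.  Choose one such point on each component, and
a linear form $\ell$ which vanishes at none of them.  In particular,
$\ell$ is a nonzerodivisor on $\gr M$.

Regarded as an element of $A$, the form $\ell$ is locally
ad-nilpotent, so its powers form an Ore set.  The module $M$ embeds in
$M' = M[\ell^{-1}]$.  The rule $\deg(\ell^{-i}u) = \deg u - i$ defines
a filtration $M'_{j}$, $j \in \mathbb{Z}$, compatible with the
Bernstein filtration, and $\gr M' = (\gr M)[\ell^{-1}]$.  The form
$\alpha$ is still a nonzerodivisor, so
\begin{equation} \label{eqn:degree}
\deg(au) = \kappa + \deg u \quad \text{for all $u \in M'$.}
\end{equation}
By the choice of $\ell$, the variety of every associated prime of $\gr
M'$ meets $\Var(\alpha) \setminus \Var(\ell)$.  Krull's intersection
theorem then gives
\begin{equation} \label{eqn:krull}
\bigcap_{i \geq 0} \alpha^{i} \gr M' = 0 \, .
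\end{equation}

Set $G = \gr M' / \alpha \gr M'$, and define a second filtration of
$M'$ by
\[
U_{j} = \sum_{i \geq 0} a^{i} M'_{j - (\kappa-2)i} \, .
\]
We establish three properties of it.

First, there is an isomorphism $G[\tau] \cong \gr^{U} M'$ which sends
$\bar{u}\tau^{i}$ to the class of $a^{i}u$ in $U_{j}/U_{j-1}$, for $u
\in M'_{j-(\kappa-2)i}$.  Indeed, if $\bar{u} = 0$, then $u$ equals
$au'$ up to terms of lower degree, where $u' \in
M'_{j-(\kappa-2)i-\kappa}$, and $a^{i+1}u' \in U_{j-2}$.  So the map
is well defined, and it is clearly surjective.  For injectivity,
suppose that $\sum a^{i}u_{i} \in U_{j-1}$ with $u_{i} \in
M'_{j-(\kappa-2)i}$.  After changing the $u_{i}$ by elements of lower
degree, we may assume that the sum is zero.  Then $u_{0} = au'$ for
some $u'$, and $u' \in M'_{j-\kappa}$ by \eqref{eqn:degree}.  Thus
$\bar{u}_{0} = 0$.  Cancelling $a$ gives the shorter relation $(u_{1}
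+ u') + au_{2} + \dotsb = 0$, in which $u_{1} + u'$ has the same class
as $u_{1}$.  By induction, every $\bar{u}_{i}$ is zero.

Second, each nonzero $w \in M'$ lies in $U_{j}$ for a least integer
$j$.  To see this, let $l = \deg w$ and suppose $w = \sum a^{i}u_{i}
\in U_{j}$ with $j < l$.  The term $a^{i}u_{i}$ has degree at most
$j+2i$.  Hence, for $i_{0} = \lceil (l-j)/2 \rceil$, the element $w$
is congruent modulo $M'_{l-1}$ to an element of $a^{i_{0}}M'$.  By
\eqref{eqn:degree}, the symbol of $w$ is divisible by
$\alpha^{i_{0}}$.  Now \eqref{eqn:krull} bounds $j$ from below.

Third, we describe the action of $q \in B_{e}$.  Set $q_{0} = q$ and
$q_{h+1} = [q_{h}, a]$, so that $q_{h} \in B_{e+(\kappa-2)h}$.  We
have
\[
q a^{i} = \sum_{h=0}^{i} \binom{i}{h} a^{i-h} q_{h} \, .
\]
Therefore $qU_{j} \subseteq U_{j+e}$.  In particular, with $\pi_{h} =
\xi_{\alpha}^{h}(\sigma(p))$, the operator $p$ induces the map of
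degree $\deg p$ on $G[\tau]$ given by
\[
\widehat{p}\,(\bar{u}\tau^{i}) = \sum_{h=0}^{i} \binom{i}{h} \pi_{h}
\bar{u} \, \tau^{i-h} \, .
\]
The operator $a$ sends $U_{j}$ into $U_{j+\kappa-2}$ and induces
multiplication by $\tau$.

Now suppose that $pa^{d}w = p'w$ for some $w \neq 0$.  Let $j$ be
least with $w \in U_{j}$, and let $\bar{w} \in G[\tau]$ be its class,
which is nonzero.  The element $pa^{d}w$ has class
$\widehat{p}\,(\tau^{d}\bar{w})$ in degree $j + (\kappa-2)d + \deg p$.
Since $d > \deg p'$, the element $p'w$ lies in a lower step of the
filtration.  Writing $\tau^{d}\bar{w} = \sum v_{i}\tau^{i}$, we
conclude that
\begin{equation} \label{eqn:ode}
\sum_{h \geq 0} \binom{i+h}{h} \pi_{h} v_{i+h} = 0 \quad \text{for
all $i \geq 0$.}
\end{equation}
Here $v_{i} = 0$ for $i < d$, and the $v_{i}$ generate a nonzero
finitely generated $R[\ell^{-1}]$-submodule $G' \subseteq G$.

Choose a point $y$ in the support of $G'$.  It is a nonzero point of
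$\Var(\alpha)$, so the least $h_{0}$ with $\pi_{h_{0}}(y) \neq 0$
satisfies $h_{0} \leq d$.  The fibre of $G'$ at $y$ is nonzero.  Let
$i_{1}$ be the largest index for which $v_{i_{1}}$ has nonzero image
in this fibre.  Then $i_{1} \geq d \geq h_{0}$.  In the fibre,
equation~\eqref{eqn:ode} for $i = i_{1} - h_{0}$ has exactly one
nonzero term, namely the one with $h = h_{0}$.  This is a
contradiction.
\end{proof}

The remaining proposition is a dimension count.

\begin{proof}[Proof of Proposition~\ref{prop:contact}]
We partition $\Var(\pi) \setminus \{0\}$ into finitely many smooth
irreducible locally closed cones $Z$ with the following property: for
each $y \in Z$, some form $q$ vanishing on $Z$ satisfies $\xi_{q}(y)
\notin \CC y$.  To see that this is possible, note that the vectors
$\xi_{q}(y)$ span the symplectic orthogonal of the tangent space of
$Z$ at $y$.  The property is thus automatic in codimension at least
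two.  If it failed on a dense subset of a hypersurface $Z$, then the
one-form $\omega(y, dy)$ would vanish on $Z$, and so would $\omega$.
This cannot happen since $2n-1 > n$.  Noetherian induction now gives
the partition.

Fix $Z$, $y$ and $q$ as above.  We claim that the forms $\alpha$ of
degree $2n$ satisfying
\begin{equation} \label{eqn:bad}
\alpha(y) = 0 \quad \text{and} \quad \xi_{\alpha}^{h}(q)(y) = 0 \text{
for all $h$}
\end{equation}
form a set of codimension at least $2n-1$.  Choose linear coordinates
$(t_{0}, t)$ in which $y = (1,0)$, and write $\alpha = \sum
\alpha_{h}(t) \, t_{0}^{2n-h}$ with $\alpha_{h}$ homogeneous of degree
$h$.  The first condition says that $\alpha_{0} = 0$.  The additional
requirement $\xi_{\alpha}(y) \in \CC y$ imposes $2n-2$ linear
conditions on $\alpha_{1}$, so we may assume that it fails.  Then the
$t$-components $u$ and $v$ of $\xi_{\alpha}(y)$ and $\xi_{q}(y)$ are
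nonzero, and $u$ depends only on $\alpha_{1}$.  For $2 \leq h \leq
2n-1$, the value of $\xi_{\alpha}^{h}(q) =
-\xi_{\alpha}^{h-1}\xi_{q}(\alpha)$ at $y$ is
\[
-\partial_{u}^{h-1}\partial_{v}\,\alpha_{h} + \text{(a polynomial in
the coefficients of $\alpha_{1}, \dotsc, \alpha_{h-1}$).}
\]
Its vanishing confines $\alpha_{h}$ to an affine hyperplane determined
by the earlier components.  These $2n-2$ conditions, together with
$\alpha_{0} = 0$, prove the claim.

The lines $\CC y$ in the cones $Z$ depend on at most $2n-2$
parameters.  Hence, for general $\alpha$, there is no point $y$ of any
$Z$ at which \eqref{eqn:bad} holds for every form $q$ vanishing on
$Z$.  For such an $\alpha$, consider the ideal generated by $\alpha$
and all the $\xi_{\alpha}^{h}(\pi)$.  It is stable under
$\xi_{\alpha}$, and in characteristic zero so are its minimal primes.
If its variety had a component of positive dimension, then a dense
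open subset of that component would lie in some $Z$.  At a point of
this subset, \eqref{eqn:bad} would hold for every $q$ vanishing on
$Z$.  So the ideal has no zeros outside the origin, and the result
follows because $R$ is noetherian.
\end{proof}

\section{Resolutions on Toric Varieties} \label{sec:resolutions}

Let $X$ be a smooth projective toric variety of dimension $n$.  By
Corollary~B in \cite{hhl}, the structure sheaf of the diagonal in $X
\times X$ has a resolution of length $n$ by sums of line bundles, each
of which is an external product.  We first adapt this to
$\cD$-modules.  Complexes are indexed homologically.

\begin{lemma} \label{lem:lift}
Let $\cE$ be a coherent $\cO$-module, let $\cC$ be a bounded complex
of $\cD$-modules, and let $\varphi \colon \cD \otimes \cE \to \cC$ be
a morphism in the derived category.  There is a resolution $\cG \to
\cE$ of length at most $n$ by sums of line bundles such that $\varphi$
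is represented by a chain map $\cD \otimes \cG \to \cC$.
\end{lemma}

\begin{proof}
Let $\cL$ be ample.  Tensor the resolution of the diagonal with $\cE
\otimes \cL^{m}$ on the second factor, push forward to the first
factor, and tensor with $\cL^{-m}$.  For $m \gg 0$, Serre vanishing
shows that the result is a resolution $\cG \to \cE$ of length at most
$n$.  Its terms are sums of bundles $N \otimes \cL^{-m}$, where $N$
belongs to a finite set independent of $m$.

By adjunction, $\varphi$ is a morphism $\cE \to \cC$ in the derived
category of $\cO$-modules.  It factors through a subcomplex $\cC'
\subseteq \cC$ with $\cO$-coherent terms, because $\cC$ is the
filtered union of these.  For $m \gg 0$, we have $\Ext^{i}(\cG_{j},
\cC'_{l}) = 0$ for all $i > 0$ and all $j$, $l$.  The morphism is then
represented by a chain map $\cG \to \cC'$, which we extend
$\cD$-linearly.
\end{proof}

For the lower bound, take $X = \PP^{n}$ with $n \geq 2$.  There is a
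single Euler operator $\theta$.  On each graded $A_{X}$-module, let
$\zeta$ be the map which acts as $\theta - b$ in degree $b$.  It is a
natural $A_{X}$-linear endomorphism, and $\cA$ consists of the modules
on which it vanishes.  There is an exact sequence
\begin{equation} \label{eqn:zeta}
0 \longrightarrow A_{X}(b) \xrightarrow{\;\; \zeta \;\;} A_{X}(b)
\longrightarrow D(b) \longrightarrow 0 \, .
\end{equation}
Since $A_{X}$ is free over $S$, it follows that
\begin{equation} \label{eqn:depth}
H^{i}_{\fb}\big(D(b)\big) = 0 \quad \text{for $i < n$.}
\end{equation}

\begin{lemma} \label{lem:ext}
On $\PP^{n}$, we have $\Ext^{2i}_{\cA}(S,S) \neq 0$ for all $i \geq
0$.  If $M \in \cA$ is $\fb$-torsion, then $\Ext^{i}_{\cA}(S,M) = 0$
for $i \leq n$.
\end{lemma}

\begin{proof}
We use the usual change of rings argument for a hypersurface.  Let $F$
be a graded free resolution of $S$ over $A_{X}$.  By \eqref{eqn:zeta},
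$F/\zeta F$ is a complex of projective objects of $\cA$ with homology
$S$ in degrees zero and one.  For $M \in \cA$, this gives a long exact
sequence
\[
\dotsb \to \Ext^{i-2}_{\cA}(S,M) \to \Ext^{i}_{\cA}(S,M) \to
\Ext^{i}_{A_{X}}(S,M)_{0} \to \Ext^{i-1}_{\cA}(S,M) \to \dotsb
\]
The groups $\Ext^{i}_{A_{X}}(S,M)$ are the de Rham cohomology groups
of $M$ on $\AA^{n+1}$.  For $M = S$ they vanish when $i > 0$, which
gives the first assertion.  If $M$ is $\fb$-torsion, then Kashiwara's
theorem shows that it is a sum of copies of $H^{n+1}_{\fb}(S)$.  Its
de Rham cohomology then vanishes for $i \leq n$, and the second
assertion follows by induction on $i$.
\end{proof}

\begin{proposition} \label{prop:lower}
Let $n \geq 2$, and let $0 \to G_{l} \to \dotsb \to G_{0}$ be a
complex of finite sums of modules $D(b)$ whose associated complex of
sheaves resolves $\cO$ on $\PP^{n}$.  Then $H_{j}(G) \neq 0$ for some
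$j \geq n$, and $l \geq 2n$.
\end{proposition}

\begin{proof}
There is a nonzero map $H_{0}(G) \to \bigoplus_{b} H^{0}(\PP^{n},
\cO(b)) = S$.  It is surjective because $S$ is a simple
$A_{X}$-module.  Complete the resulting morphism to a triangle $G' \to
G \to S \to G'[1]$ in the derived category of $\cA$.  The homology of
$G'$ is $\fb$-torsion, vanishes in negative degrees, and agrees with
that of $G$ in positive degrees.

Suppose that $H_{j}(G) = 0$ for all $j \geq n$.  By
Lemma~\ref{lem:ext}, all the groups $\Ext^{j+1}_{\cA}(S, H_{j}(G'))$
vanish, so $S \to G'[1]$ is zero.  Then $S$ is a direct summand of $G$
in the derived category, and $\Ext^{i}_{\cA}(S,S) = 0$ for $i > l$.
This contradicts Lemma~\ref{lem:ext}.

Now let $j \geq n$ be the largest index with $H_{j}(G) \neq 0$.  The
cokernel $C$ of $G_{j+1} \to G_{j}$ has a resolution of length $l-j$
by sums of modules $D(b)$.  If $l - j < n$, then \eqref{eqn:depth}
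gives $H^{0}_{\fb}(C) = 0$.  But $C$ contains the nonzero
$\fb$-torsion module $H_{j}(G)$.  Hence $l \geq j + n \geq 2n$.
\end{proof}

In particular, no module $M \in \cA$ with $\widetilde{M} = \cO$ has a
finite resolution by the modules $D(b)$.  Indeed, by
Lemma~\ref{lem:ext} such a module has $S$ as a direct summand.

\begin{proof}[Proof of Theorem~\ref{thm:syzygy}]
Choose a good filtration of the coherent module $\cF$.  The Spencer
complex, with terms $\cD \otimes \bigwedge^{i}T \otimes \cF$ for $0
\leq i \leq n$, resolves $\cF$.  It is the union of the subcomplexes
with terms $\cD \otimes \bigwedge^{i}T \otimes \cF_{j-i}$.  The
successive quotients of these are induced from the graded pieces of
the Koszul complex of $\gr \cF$, and so are exact for $j \gg 0$.
Hence $\cF$ has a resolution $\cK$ with terms $\cD \otimes \cE_{i}$,
where $0 \leq i \leq n$ and the $\cE_{i}$ are $\cO$-coherent.

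Let $\cK^{(i)}$ be the subcomplex formed by the terms of degree at
most $i$, with $\cK^{(-1)} = 0$.  We show by induction that
$\cK^{(i)}$ is isomorphic in the derived category to a twisted free
complex $\cC^{(i)}$ concentrated in degrees $0, \dotsc, i+n$.  Indeed,
$\cK^{(i)}$ is the cone of a morphism $\cD \otimes \cE_{i}[i-1] \to
\cC^{(i-1)}$.  By Lemma~\ref{lem:lift}, this morphism is represented
by a chain map $\cD \otimes \cG[i-1] \to \cC^{(i-1)}$, and we let
$\cC^{(i)}$ be its cone.  The complex $\cC^{(n)}$ is the required
resolution.

On $\PP^{n}$ with $n \geq 2$, the vanishing \eqref{eqn:depth} for $i =
0, 1$ shows that $D(b)$ is the full module of twisted sections of $\cD
\otimes \cO(b)$.  Every twisted free resolution of $\cO$ therefore
comes from a complex as in Proposition~\ref{prop:lower}, and it has
length at least $2n$.
\end{proof}

\begin{remark}
The assumption $n \geq 2$ is needed in the last step.  On $\PP^{1}$,
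the exterior derivative $\cO \to \cO(-2)$ gives a twisted free
resolution of $\cO$ of length one.  This operator is
$\mathrm{SL}_{2}$-invariant, whereas the degree $-2$ part of $A_{X}$
has no invariants, so it does not come from $A_{X}$.  Thus $\PP^{1}$
must be excluded from Theorem~3.4 in the July 2000 version of
\cite{msTW}.  We have used only the local part of that theorem, which
is not affected.
\end{remark}

\begin{thebibliography}{MSTW}

\bibitem[AMP]{amp} C.~Albert, J.~Moser and M.~Philipp,
\emph{Stafford's conjecture on cyclicity of torsion modules},
arXiv:2611.24577.

\bibitem[Ba]{bavula} V.~Bavula, \emph{Filter dimension of algebras and
modules, a simplicity criterion of generalized Weyl algebras}, Comm.
Algebra \textbf{24} (1996), 1971--1992.

\bibitem[Be]{bellamy} G.~Bellamy, \emph{Module structure of Weyl
algebras}, arXiv:2510.19344.

\bibitem[BES]{bes} C.~Berkesch, D.~Erman and G.~G.~Smith,
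\emph{Virtual resolutions for a product of projective spaces}, Algebr.
Geom. \textbf{7} (2020), 460--481.

\bibitem[BL]{bl} J.~Bernstein and V.~Lunts, \emph{On non-holonomic
irreducible $D$-modules}, Invent. Math. \textbf{94} (1988), 223--243.

\bibitem[Bj]{bjork} J.-E.~Bj\"{o}rk, \emph{Analytic $\cD$-modules and
applications}, Kluwer, Dordrecht, 1993.

\bibitem[BE]{be} M.~K.~Brown and D.~Erman, \emph{A short proof of the
Hanlon--Hicks--Lazarev theorem}, arXiv:2303.14319.

\bibitem[Co]{coutinho} S.~C.~Coutinho, \emph{Nonholonomic simple
$\cD$-modules over projective varieties}, Arch. Math. \textbf{86}
(2006), 540--545.

\bibitem[CH]{ch} S.~C.~Coutinho and M.~P.~Holland, \emph{Module
structure of rings of differential operators}, Proc. London Math. Soc.
(3) \textbf{57} (1988), 417--432.

\bibitem[FH]{fh} D.~Favero and J.~Huang, \emph{Rouquier dimension is
Krull dimension for normal toric varieties}, arXiv:2302.09158.

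\bibitem[Ga]{gabber} O.~Gabber, \emph{The integrability of the
characteristic variety}, Amer. J. Math. \textbf{103} (1981), 445--468.

\bibitem[HHL]{hhl} A.~Hanlon, J.~Hicks and O.~Lazarev,
\emph{Resolutions of toric subvarieties by line bundles and
applications}, arXiv:2303.03763.

\bibitem[Lu]{lunts} V.~Lunts, \emph{Algebraic varieties preserved by
generic flows}, Duke Math. J. \textbf{58} (1989), 139--170.

\bibitem[MSTW]{msTW} M.~Musta\c{t}\v{a}, G.~G.~Smith, H.~Tsai and
U.~Walther, \emph{$\cD$-modules on smooth toric varieties}, J. Algebra
\textbf{240} (2001), 744--770.  Numbering follows arXiv:math/0007099.

\bibitem[Od]{oda} T.~Oda, \emph{Convex bodies and algebraic geometry},
Springer, Berlin, 1988.

\bibitem[St1]{stafford1} J.~T.~Stafford, \emph{Module structure of
Weyl algebras}, J. London Math. Soc. (2) \textbf{18} (1978), 429--442.

\bibitem[St2]{stafford2} J.~T.~Stafford, \emph{Non-holonomic modules
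over Weyl algebras and enveloping algebras}, Invent. Math. \textbf{79}
(1985), 619--638.

\end{thebibliography}

\end{document}
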